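\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pg}[1]{\par\vspace{0.5cm}\noindent\textbf{(#1)}}
\newcommand{\st}[1]{\par\vspace{0.2cm}\noindent\textbf{#1.}}
\newcommand{\pf}{\par\vspace{0.2cm}\noindent\textsl{Proof.} }
\newcommand{\rmk}{\par\vspace{0.2cm}\noindent\textsl{Remark.} }

\begin{document}

\title{\textbf{The smallest poles of the motivic zeta function over the Grothendieck ring}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the motivic zeta function of a hypersurface in a nonsingular complex variety of dimension $d\geq 2$ over the Grothendieck ring, with no localization and no quotient. We prove that the formula of Denef and Loeser is valid there for every embedded resolution, and that there are no poles below $-d/2$. Segers, Van Proeyen and Veys left the first statement open and obtained the second one over a quotient ring. For $d\geq 3$, the poles below $-(d-1)/2$ turn out to be exactly the numbers $-(d-1)/2-1/h$, where $h$ is the Coxeter number of a simple singular point. Away from these points, the space of $n$-jets splits off piecewise an affine space of dimension $\lceil (d+1)n/2\rceil$. We also show that a multiple pole $-\alpha\neq-1$ has order less than $3(d-2\alpha)$.
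\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} A variety is a reduced separated scheme of finite type over $\mathbb{C}$. We write $K_0$ for the Grothendieck ring of varieties, $\LL$ for the class of $\A^1$, and $\mathcal{M}$ for $K_0[\LL^{-1}]$. Borisov \cite{Bo} proved that $\LL$ is a zero-divisor, so an identity in $\mathcal{M}$ need not hold in $K_0$.

We write $W\sim W'$ if $W$ and $W'$ are piecewise isomorphic, that is, if they have finite partitions into locally closed subsets which are isomorphic in pairs.

\pg{1.2} Throughout, $X$ is a nonsingular irreducible variety of dimension $d$, $f$ is a non-constant regular function on $X$, and $V=\operatorname{div}(f)$. Let $\cL_n(X)$ be the variety of $n$-jets on $X$, i.e. of points with values in $\mathbb{C}[t]/(t^{n+1})$. The conditions $\ord_t f>n$ and $\ord_t f=n$ define subvarieties $\cL_n(V)$ and $\cX_n$ of $\cL_n(X)$. Our subject is the motivic zeta function
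\[
Z(T):=\sum_{n\geq 0}[\cX_n]T^n\in K_0[[T]].
\]

\pg{1.3} An embedded resolution is a proper birational morphism $\pi:Y\to X$ which is an isomorphism above $X\setminus V$, with $Y$ nonsingular and $\pi^{-1}(V)$ a simple normal crossings divisor $\bigcup_{i\in S}E_i$. Write $\operatorname{div}(f\circ\pi)=\sum N_iE_i$ and $K_{Y/X}=\sum(\nu_i-1)E_i$. Let $E_I^\circ$ be the set of points which lie on $E_i$ exactly for $i\in I$. Denef and Loeser \cite{DL1} proved that
\begin{equation}\label{DL}
Z(T)=\sum_{I\subset S}[E_I^\circ]\prod_{i\in I}\frac{(\LL-1)\LL^{dN_i-\nu_i}T^{N_i}}{1-\LL^{dN_i-\nu_i}T^{N_i}}
\end{equation}
holds in $\mathcal{M}[[T]]$.

\pg{1.4} For positive integers $N$ and $\nu\leq dN$, we put
\[
\Pi_{N,\nu}:=\frac{1}{1-\LL^{dN-\nu}T^N}\in K_0[[T]]
\]
and call $\nu/N$ the ratio of this factor. Suppose that $Z(T)$ is a $K_0[T]$-linear combination of products of such factors, and that no product contains more than $k$ factors of ratio $\alpha$. The smallest $k$ for which this is possible is the order of $Z(T)$ at $-\alpha$. We call $-\alpha$ a pole if the order is positive. Upper bounds for the order pass to $\mathcal{M}$ and to every other specialization of $K_0$.

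\pg{1.5} The closest earlier work is that of Segers, Van Proeyen and Veys \cite{SVV}. They proved (\ref{DL}) over $K_0$ after replacing $T$ by $\LL^MT$ for a suitable large $M$. They left open whether (\ref{DL}) itself holds over $K_0$ when $\nu_i\leq dN_i$ for all $i$. For $d\geq2$, they cut $\cL_n(V)$ into pieces $W\times\A^{\lceil dn/2\rceil}$ and deduced that $Z(T)$ has no poles below $-d/2$ over a certain quotient of $K_0$. This quotient kills the $\LL$-torsion, the $\Z$-torsion and the elements which are divisible by all powers of $\LL$. We do not know of an earlier proof of the bound over $K_0$, or even over $\mathcal{M}$.

The $p$-adic and topological versions of the bound are due to Segers \cite{Se}, and ideals are studied in \cite{CS}. For the topological zeta function, Segers and Veys \cite{SV} predicted that the poles below $-(d-1)/2$ have the form $-(d-1)/2-1/i$, and they proved this for $d=2,3$.

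\pg{1.6} Let $d\geq2$. A singular point of $V$ is simple if $f$ equals $F=F_0(z_1,z_2)+z_3^2+\cdots+z_d^2$ in analytic coordinates, with $F_0$ as in the table. The integer $h$ is the Coxeter number.
\[
\begin{array}{c|c|c|c}
\mbox{type}&F_0&h&(w_1,w_2)\\ \hline
A_k\ (k\geq1)&z_1^2+z_2^{k+1}&k+1&(k+1,2)\\
D_k\ (k\geq4)&z_1^2z_2+z_2^{k-1}&2k-2&(2k-4,4)\\
E_6&z_1^3+z_2^4&12&(8,6)\\
E_7&z_1^3+z_1z_2^3&18&(12,8)\\
E_8&z_1^3+z_2^5&30&(20,12)
\end{array}
\]
Put $w_3=\cdots=w_d=h$. Then $F$ is weighted homogeneous of degree $2h$, and $\sum w_l=(d-1)h+2$. We will also meet the type $D_\infty$, given by $F_0=z_1^2z_2$, which is not simple.

\pg{1.7} In Section 2, we describe $\cX_n$ and $\cL_n(V)$ up to piecewise isomorphism in terms of a sequence of weighted blowing-ups. The change of variables formula passes to jets of a higher level and then divides by a power of $\LL$. We lower the level at each blowing-up instead, so that we never divide.

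In Section 3, we prove (\ref{DL}) over $K_0$ for every embedded resolution. This answers the question of \cite{SVV}. If (\ref{DL}) is read as an identity of fractions, even the condition $\nu_i\leq dN_i$ can be dropped.

In Section 4, we bound the weights in the resolution algorithm of W{\l}odarczyk \cite{Wl}. For $d\geq3$, this raises the exponent $\lceil dn/2\rceil$ of (1.5) to $\lceil(d+1)n/2\rceil$ outside the simple points.

In Section 5, we obtain the main result. For $d\geq2$, we have in $K_0[[T]]$ that
\[
Z(T)=Z^\circ(T)+\sum_{x\ \mathrm{simple}}Q_x(T)\,\Pi_{1,1}\,\Pi_{2h_x,(d-1)h_x+2},
\]
where the $Q_x$ are polynomials and $Z^\circ$ involves only $\Pi_{1,1}$ and factors of ratio at most $(d-1)/2$. So the bound of \cite{SVV} and the gap predicted in \cite{SV} both hold before any specialization. For $d\geq3$, none of the remaining poles cancels. We also bound the order of a pole in terms of its position; we do not claim that this last bound is optimal.

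Section 6 contains the relative versions.

\section{Jets and weighted blowing-ups}

\noindent\textbf{(2.1)} We use weighted blowing-ups in the cobordant form of \cite{Wl}. Let $B$ be a nonsingular variety of dimension $d+r$ with an action of $\Gm^r$ and a smooth equivariant morphism $y=(y_1,\ldots,y_r):B\to\A^r$. Regular functions $z_1,\ldots,z_d$ on an open subset are called \emph{coordinates} if $(y,z)$ is \'etale.

A \emph{centre} is a $\Gm^r$-stable filtration $(\cA_k)_{k\geq0}$ of $\mathcal{O}_B$ by ideals, trivial outside the nonempty connected zero set $C$ of $\cA_1$, with the following property. There are weights $c\in\Z_{\geq0}^r$ for the $y_j$ and $w\in\Z^d_{\geq0}$ for the $z_l$, not all zero, such that in suitable coordinates near any point of $C$, each $\cA_k$ is generated by the monomials in $y$ and $z$ of weight at least $k$. We write $|w|=\sum w_l$.

The \emph{blowing-up} $B'$ is the complement in $\operatorname{Spec}_B\mathcal{O}_B[s,s^{-k}\cA_k\ (k\geq1)]$ of the common zero set of the $s^{-k}\cA_k$, $k\geq1$. Above $B\setminus C$, it is the product with $\Gm$. Above a coordinate neighbourhood, it is obtained by the base change
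\[
y_j=s^{c_j}y_j',\qquad z_l=s^{w_l}z_l'
\]
and by removing the points where all $y'_j$ and $z_l'$ of positive weight vanish. Thus $y'=(y_1',\ldots,y_r',s)$ is smooth, the $z'_l$ are coordinates, and $\{s=0\}$ is the inverse image of $C$.

Let $(\lambda_1,\ldots,\lambda_r,\lambda)\in\Gm^{r+1}$ act on $B$ through $(\lambda_j\lambda^{c_j})_j$ and on $s$ through $\lambda$. Then $y'$ is equivariant, so we can iterate. If the stabilizers on $B$ are finite, then so are those on $B'$, because at each point $s$ or a variable of positive weight is nonzero.

\pg{2.2} A \emph{tower} for $f$ is a sequence of such blowing-ups $B_r\to\cdots\to B_0=X$, together with positive integers $\mu_i$ and regular functions $g_i$ on $B_i$. We require that $g_0=f$, that $g_r$ is a unit, and that the centre of step $i$ satisfies
\[
g_{i-1}\in\cA_{\mu_i},\qquad g_i=s^{-\mu_i}g_{i-1},\qquad w_l\leq\mu_i\mbox{ for all }l.
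\]
We denote the distinguished functions on $B_i$ again by $y_1,\ldots,y_i$. With the weights of step $i$, we define
\begin{equation}\label{data}
\beta_i=\frac{|w|}{\mu_i},\qquad N_i=\mu_i+\sum_{j<i}c_jN_j,\qquad\nu_i=\beta_i\mu_i+\sum_{j<i}c_j\nu_j.
\end{equation}
By induction, $f=g_i\prod_{j\leq i}y_j^{N_j}$ on $B_i$, and $\nu_i/N_i\leq\max_j\beta_j\leq d$.

\pg{2.3} We need twisted jets, in the spirit of \cite{DL2} and \cite{Ya}. Let $B=B_i$ and $g=g_i$. Write $\mathbf{e}(x)=\exp(2\pi\sqrt{-1}\,x)$. For $a\in\Q_{\geq0}^i$, put $\theta_a=(\mathbf{e}(a_j))_j\in\Gm^i$ and
\[
P_a=\{p\in B\mid\theta_ap=p,\ y_j(p)=0\mbox{ if }a_j>0,\ y_j(p)=1\mbox{ if }a_j=0\}.
\]
Let $m\in\Q_{\geq0}$, and let $q$ be sufficiently divisible. An \emph{$(a,m)$-jet} is a point $\gamma$ of $B$ with values in $\mathbb{C}[t^{1/q}]/(t^e\mid e>m)$, such that $y_j(\gamma)=t^{a_j}$ for all $j$ and such that the substitution $t^e\mapsto\mathbf{e}(e)t^e$ transforms $\gamma$ into $\theta_a\gamma$. These jets form a closed subvariety of an ordinary jet space, and their origins lie in $P_a$.

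As $\theta_a$ has finite order, there are coordinates near each point of $P_a$ with $z_l\circ\theta_a=\mathbf{e}(\epsilon_l)z_l$ and $0<\epsilon_l\leq1$. Since $(y,z)$ is \'etale, an $(a,m)$-jet in this chart is given by its origin $p\in P_a$ and by the free coefficients in
\begin{equation}\label{coef}
z_l(\gamma)=z_l(p)+\sum_{e\in(\epsilon_l+\Z)\cap(0,m]}z_{l,e}\,t^e\qquad(1\leq l\leq d).
\end{equation}
Up to order, the $\epsilon_l$ depend only on $a$ and on the connected component $Q$ of $P_a$. We always consider $Q$ together with its $a$. Let $D(Q,m)$ be the number of coefficients $z_{l,e}$, and put
\[
\delta(Q)=\sum_l(1-\epsilon_l)\geq0,\qquad\Phi(Q,m)=D(Q,m)-\delta(Q)+\nu\cdot a.
\]
Let $\cX(Q,m)$ and $\cY(Q,m)$ be the varieties of $(a,m)$-jets with origin in $Q$ which satisfy $\ord g=m$ and $\ord g>m$, respectively.

\pg{2.4} Consider one step $B'\to B$ of a tower, with data $C,c,w,\mu,\beta$ and $g'=s^{-\mu}g$. For a rational number $b$ with $0\leq b\leq m/\mu$ and $bc_j\leq a_j$ for all $j$, put
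\[
a'=(a-bc,b),\qquad m'=m-\mu b.
\]
Then $P_{a'}$ maps to $P_a$, and (\ref{data}) gives
\begin{equation}\label{inv}
N\cdot a'+m'=N\cdot a+m,\qquad\nu\cdot a'=\nu\cdot a+b|w|.
\end{equation}
The next lemma is a geometric counterpart of the recursion in Igusa's stationary phase formula.

\st{Lemma} \textsl{There is a piecewise isomorphism over $X$
\[
\cX(Q,m)\sim\bigsqcup_{b,Q'}\cX(Q',m')\times\A^{\Phi(Q,m)-\Phi(Q',m')},
\]
where $Q'$ runs through the components of $P_{a'}$ above $Q$. The union is finite. The same holds for $\cY$, with finitely many additional pieces $W\times\A^e$ for which $W\subset Q$ and $e\geq\Phi(Q,m)-\nu\cdot a-\beta m$.}

\pf The subvariety $\{s=1\}$ of $B'$ is isomorphic to $B\setminus C$. So the jets with origin outside $C$ give the terms with $b=0$.

Near $p\in Q\cap C$, the coordinates describing the centre can be chosen as in (2.3). Indeed, the images of the $\cA_k$ in the cotangent space at $p$ of the fibre of $y$ form a $\theta_a$-stable flag. Take a basis of eigenvectors adapted to it, and lift this basis to eigenfunctions $z_l\in\cA_{w_l}$. By Nakayama's lemma, the $y_j$ and $z_l$ of positive weight generate the $\mathcal{O}_C$-algebra $\bigoplus\cA_k/\cA_{k+1}$ at $p$. By Krull's intersection theorem, they define the given filtration.

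Partition $Q\cap C$ into locally closed subsets $W$ which are each contained in such a chart. For a jet $\gamma$ with origin in $W$, let $b$ be the minimum of the numbers $a_j/c_j$ and $\ord z_l(\gamma)/w_l$, taken over the variables of positive weight. Because $w_l\leq\mu$, the jet determines whether $b\leq m/\mu$, and in that case it determines $b$. Only finitely many such values occur.

Fix $b$ with $0<b\leq m/\mu$. The series $t^{-w_lb}z_l(\gamma)$, truncated at level $m'$, define an $(a',m')$-jet $\gamma'$ on $B'$. That the minimum $b$ is attained means precisely that the origin of $\gamma'$ avoids the set which was removed in (2.1). By (\ref{coef}), giving $\gamma$ is the same as giving an arbitrary $(a',m')$-jet $\gamma'$ with origin above $W$, together with the coefficients $z_{l,e}$ for $w_lb+m'<e\leq m$.

We count these coefficients. Let $\epsilon'_l\in(0,1]$ be congruent to $\epsilon_l-w_lb$ modulo $\Z$; this is the number attached to $z_l'$. The set $\epsilon_l+\Z$ has $w_lb+\epsilon_l'-\epsilon_l$ elements in $(0,w_lb]$. So the count is
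\[
D(Q,m)-\bigl(b|w|+\delta(Q)-\delta(Q')\bigr)-D(Q',m')=\Phi(Q,m)-\Phi(Q',m').
\]
Lift $\gamma$ to an arc with $y_j=t^{a_j}$. Putting $s=t^b$, we get an arc on $B'$ which lifts $\gamma'$, and along it $g=t^{\mu b}g'$. Hence $\ord g(\gamma)=m$ if and only if $\ord g'(\gamma')=m'$, and likewise with $>$ instead of $=$.

There remain the jets with $b>m/\mu$. They all satisfy $\ord g>m$, because $g\in\cA_\mu$. If there are any, they are defined by $z_{l,e}=0$ for $e\leq w_lm/\mu$. The number of these equations is at most $\sum_l(w_lm/\mu+1-\epsilon_l)=\beta m+\delta(Q)$. This gives the additional pieces. $\qquad\Box$

\pg{2.5} \textbf{Theorem.} \textsl{Consider a tower $B_r\to\cdots\to B_0$ for $f$.}

\textsl{(a) For each $n$, there is a piecewise isomorphism over $X$
\[
\cX_n\sim\bigsqcup_{a,Q}Q\times\A^{dn-\nu\cdot a+\delta(Q)}.
\]
The union is finite, and it runs over the $a\in\Q^r_{\geq0}$ with $N\cdot a=n$ and the components $Q$ of $P_a\subset B_r$.}

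\textsl{(b) In $K_0[[T]]$, the series $Z(T)$ is the finite sum
\begin{equation}\label{tower}
\sum_{a,Q}[Q]\,\LL^{(dN-\nu)\cdot a+\delta(Q)}\,T^{N\cdot a}\prod_{j:\,a_j>0}\Pi_{N_j,\nu_j},
\end{equation}
where now $a\in(\Q\cap[0,1])^r$ and $N\cdot a\in\Z$.}

\textsl{(c) If $\beta_i\leq\bar\beta\leq d$ for all $i$, then $\cL_n(V)$ has a finite partition into locally closed subsets which are isomorphic over $X$ to products $W\times\A^{\lceil(d-\bar\beta)n\rceil}$.}

\pf On $B_0$ we have $\cX(X,n)=\cX_n$, $\cY(X,n)=\cL_n(V)$ and $\Phi(X,n)=dn$. Apply Lemma 2.4 at each step. The pair $(a',m')$ determines $(a,m,b)$. So by (\ref{inv}), every pair $(Q,m)$ on $B_i$ with $N\cdot a+m=n$ appears exactly once, with an affine factor of dimension $dn-\Phi(Q,m)$.

Since $g_r$ is a unit, on $B_r$ all $\cY(Q,m)$ are empty, and so is $\cX(Q,m)$ for $m>0$. Moreover, $\cX(Q,0)=Q$ and $D(Q,0)=0$. This proves (a).

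Adding a positive integer to a nonzero $a_j$ changes neither $P_a$ nor $\delta$. Summing the resulting geometric series gives (b). The sum is finite because $N\cdot a\leq\sum N_j$.

Finally, $\cL_n(V)$ is exhausted by the additional pieces of the lemma. Each of them comes with an affine factor of total dimension at least
\[
dn-\nu\cdot a-\bar\beta m\geq dn-\bar\beta(N\cdot a+m)=(d-\bar\beta)n.\qquad\Box
\]

\rmk (i) As the isomorphisms are over $X$, the theorem can be restricted to the jets with origin in any locally closed subset of $X$.

(ii) A formula related to (\ref{tower}), in a ring in which $\LL$ is invertible, was given in \cite{LMVV} for resolutions with abelian quotient singularities.

\section{The formula of Denef and Loeser in $K_0$}

\noindent\textbf{(3.1)} Let $\Sigma$ be the multiplicative set generated by the polynomials $1-\LL^eT^N$ and $T^N-\LL^e$, with $e\geq0$ and $N\geq1$. The former have constant term $1$ and the latter are monic, so none of them is a zero-divisor in $K_0[T]$. Consequently, the subring of $K_0[[T]]$ generated by $K_0[T]$ and the $\Pi_{N,\nu}$ embeds in $\Sigma^{-1}K_0[T]$.

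For an embedded resolution, put $x_i=\LL^{dN_i-\nu_i}T^{N_i}$ and $F_i=x_i/(1-x_i)$, first with $\LL$ as an indeterminate. If $\nu_i>dN_i$, then $F_i=T^{N_i}/(\LL^{\nu_i-dN_i}-T^{N_i})$. So $F_i$ always lies in the domain $\Sigma^{-1}\Z[\LL,T]$. This domain maps to $\Sigma^{-1}K_0[T]$, where the right hand side of (\ref{DL}) now has a meaning:
\[
Z_Y:=\sum_{I\subset S}[E_I^\circ](\LL-1)^{|I|}\prod_{i\in I}F_i.
\]

\pg{3.2} \textbf{Theorem.} \textsl{For every embedded resolution $Y$, we have $Z(T)=Z_Y$ in $\Sigma^{-1}K_0[T]$. In particular, (\ref{DL}) holds in $K_0[[T]]$ whenever $\nu_i\leq dN_i$ for all $i\in S$.}

\pf We first treat one resolution. By Hironaka's order reduction for the marked ideal $((f),1)$, see \cite[Theorem 3.69]{Ko}, there is a sequence of ordinary blowing-ups $Y_r\to\cdots\to Y_0=X$ as follows. Put $V_0=V$, and let $V_i$ be the pullback of $V_{i-1}$ minus the exceptional divisor $E_i$. The $i$th centre is nonsingular, connected and contained in $V_{i-1}$, and it has simple normal crossings with the strict transforms of $E_1,\ldots,E_{i-1}$. Moreover, $V_r=0$. A centre may be a divisor, and an $E_j$ may become empty.

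Let $B_i\to Y_i$ be the $\Gm^i$-torsor which trivializes $\mathcal{O}(E_1),\ldots,\mathcal{O}(E_i)$, and let $y_j$ be the canonical section of $\mathcal{O}(E_j)$. The $B_i$ form a tower in which the $\cA_k$ are the powers of the ideal of the centre, all weights are $0$ or $1$, and $\mu_i=1$. The numbers (\ref{data}) are the numerical data of the nonempty $E_i$ on $Y_r$. The action is free, so $P_a$ is empty unless $a\in\Z^r$. In that case $\delta=0$, and $P_a$ is a $\Gm^{|I|}$-torsor over $E_I^\circ$, where $I=\{j\mid a_j>0\}$. Thus (\ref{tower}) says that $Z(T)=Z_{Y_r}$.

It remains to prove that $Z_Y$ is independent of $Y$. We apply the weak factorization theorem \cite[Theorem 0.3.1]{AKMW} to compactifications. It connects any two embedded resolutions by blowing-ups and blowing-downs whose centres are nonsingular, irreducible, contained in $\pi^{-1}(V)$, and have normal crossings with it. The usual computation for one blowing-up now goes through.

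Let $C$ be the centre and $E_0$ the new divisor. Put $J=\{j\mid C\subset E_j\}\neq\emptyset$ and $e=\operatorname{codim}C-|J|$. Then $x_0=\LL^{-e}\prod_{j\in J}x_j$. Fix $I\supset J$. The strata above $C\cap E_I^\circ$ are indexed by the sets $\{0\}\cup K\cup(I\setminus J)$ with $K\subset J$. The class of such a stratum, multiplied by $\LL-1$, is $[C\cap E_I^\circ]$ times $\LL^e(\LL-1)^{|J\setminus K|}$ if $K\neq J$, and times $\LL^e-1$ if $K=J$. So it suffices to show that
\[
F_0\Bigl(\LL^e\prod_{j\in J}(1+F_j)-\prod_{j\in J}F_j\Bigr)=\prod_{j\in J}F_j.
\]
We may check this in the domain $\Sigma^{-1}\Z[\LL,T]$, and hence in its fraction field. There $1+F_j=F_j/x_j$, so the left hand side is $F_0(x_0^{-1}-1)\prod F_j=\prod F_j$. $\qquad\Box$

\section{Divisibility of jet spaces}

\noindent\textbf{(4.1)} From now on, $d\geq2$. Let $p$ be a zero of $g=g_i$ on $B=B_i$, and let $\rho(p)$ be the number of $y_j$ which vanish at $p$. Where $y_j\neq0$, the variety $B$ is the product of $\{y_j=1\}$ and $\Gm$, and stable ideals come from the first factor. In local arguments at $p$, we therefore discard the $y_j$ which do not vanish at $p$.

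A \emph{weighting} at $p$ consists of coordinates $z$ vanishing at $p$ and a number $\tau(u)\in\Q_{>0}\cup\{\infty\}$ for each variable $u$ among the $y_j$ and $z_l$. It is \emph{admissible} if every monomial $\prod u^{k_u}$ in the Taylor series of $g$ satisfies $\sum k_u/\tau(u)\geq1$. Its \emph{invariant} is the increasing list of the $\tau(z_l)$ and the $\tau(y_j)_+$. Here $\tau_+$ is a symbol which is larger than $\tau$ and smaller than every number above $\tau$, and $\infty_+=\infty$. Invariants are ordered lexicographically. A step of a tower gives an admissible weighting at each point of its centre, namely $\tau(y_j)=\mu/c_j$ and $\tau(z_l)=\mu/w_l$.

We use the principalization algorithm of W{\l}odarczyk \cite[Theorem 1.1.1 and its proof]{Wl}, which adapts \cite{ATW} and \cite{McQ} to normal crossings divisors.

\st{Theorem} \textsl{There is a tower for $f$ in which the weights of each step have greatest common divisor $1$, and in which each centre has, at each of its points, the largest invariant among the admissible weightings.}

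\vspace{0.2cm}
We call such a tower \emph{maximal}. The centres in \cite{Wl} may be disconnected. We blow up their components one by one, which only replaces the resulting variety by a torus torsor over it. The inequalities $w_l\leq\mu$ hold because the constant weighting $\tau=1$ is admissible.

\pg{4.2} Let $\bar g$ be the restriction of $g$ to the fibre of $y$ through $p$. We call $p$ \emph{singular} if $\bar g$ has order at least $2$ at $p$. In that case, $\kappa(p)$ is the rank of the Hessian of $\bar g$ at $p$.

\st{Lemma} \textsl{Let $p$ lie in the centre of step $i$ of a maximal tower.}

\textsl{(a) If $p$ is not singular, then $\beta_i=N_i=\nu_i=1$, and $g_i$ is a unit above $p$.}

\textsl{(b) If $p$ is singular, then
\[
\kappa(p)\leq d-\rho(p),\qquad\beta_i\leq\frac{d-\rho(p)}{2},\qquad\beta_i\leq\frac d3+\frac{\kappa(p)}6.
\]}

\textsl{(c) If $p$ is singular, then its image $p_0$ in any earlier $B_j$ is singular, and $\kappa(p_0)\leq\kappa(p)$.}

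\pf (a) Every admissible weighting has $\tau(z_l)\leq1$ for some $l$, and $g$ itself is a coordinate. So the largest invariant is $(1,\infty,\ldots,\infty)$, and the centre is $g=0$ with weight $1$.

(b) The linear part of $g$ involves only the $y_j$. Let $J$ be the set of indices which occur in it. Let $G$ be the quadratic part of the restriction of $g$ to $\{y_j=0\mbox{ for }j\in J\}$, and let $U$ be the span of the partial derivatives of $G$. Let $\sigma$ be the dimension of the image of $U$ modulo the $y_j$. Let $J'$ be the smallest set such that $U\cap\langle y\rangle\subset\langle y_j\mid j\in J'\rangle$. Modulo the $y_j$, the $\partial G/\partial z_l$ span a space of dimension $\kappa(p)$. Hence
\[
\kappa(p)\leq\sigma\leq\kappa(p)+\rho(p).
\]
After a linear change of the $z_l$, which may involve the $y_j$, the form $G$ depends only on $z_1,\ldots,z_\sigma$ and the $y_j$ with $j\in J'$. Give these variables the value $2$, the $y_j$ with $j\in J$ the value $1$, and all others the value $3$. This weighting is admissible. Its invariant consists of $|J|$ entries $1_+$, then $\sigma$ entries $2$, then $|J'|$ entries $2_+$, and then entries at least $3$.

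The invariant of the centre is at least this large. Admissibility forces $\tau(y_j)\leq1$ for $j\in J$. So its first $|J|$ entries are $1_+$, and the others are at least $2$. It follows that every variable which occurs in $G$ has $\tau=2$. The span of these variables contains $U$, so they include at least $\sigma$ of the $z_l$ and all $y_j$ with $j\in J'$. Comparing the invariants again, we find that exactly $\sigma$ of the $w_l$ equal $\mu/2$ and that the others are at most $\mu/3$.

The stabilizer of $y(p)$ is a torus of dimension $\rho(p)$. The orbit of $p$ under it has the same dimension, and it lies in the centre and in the fibre of $y$. So at most $d-\rho(p)$ of the $w_l$ are nonzero. We obtain
\[
\sigma\leq d-\rho(p),\qquad\beta_i\leq\frac{d-\rho(p)}3+\frac\sigma6,
\]
and the three inequalities follow.

(c) It suffices to consider one step and a singular point $p'$ above a point $p_0$. If $p_0$ is not in the centre, then $\bar g$ only changes by a constant factor. Otherwise, $p_0$ is singular by (a). Since $w_l\leq\mu/2$ for all $l$, the Hessian of $\bar g$ at $p_0$ is concentrated in the rows and columns with $w_l=\mu/2$. For these, $\partial^2g'/\partial z'_k\partial z'_l=\partial^2g/\partial z_k\partial z_l$. Hence $\kappa(p')\geq\kappa(p_0)$. $\qquad\Box$

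\pg{4.3} We call a point of $V$ \emph{special} if it is simple or of type $D_\infty$. There are finitely many special points: simple points are isolated in the singular locus, and points of type $D_\infty$ are isolated in its closed subset where the Hessian has corank at least $2$. For $d=3$, the following lemma is close to \cite[Proposition 6.13]{LMPZ}.

\st{Lemma} \textsl{If $V$ has no special points, then $\beta_i\leq(d-1)/2$ in Lemma 4.2(b).}

\pf By that lemma, we may assume that $\rho(p)=0$ and $\kappa(p)\geq d-2$. After discarding the $y_j$, we are at a point of $X$, and $g=f$ up to a constant. By the previous proof, the invariant has $\kappa(p)$ entries $2$, and the other entries are at least $3$. We may test maximality against finite weightings in analytic coordinates, because a change of the coordinates of sufficiently high order preserves admissibility. By the splitting lemma, $f$ is a sum of $\kappa(p)$ squares and a function $F_0$ of order at least $3$ in the other variables.

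Suppose that $\kappa(p)\geq d-1$. As the point is not of type $A_k$, we have $\kappa(p)=d-1$ and $F_0=0$. Then $(2,\ldots,2,M)$ is admissible for all $M$. So the last entry of the invariant is $\infty$, and $\beta_i=(d-1)/2$.

Suppose that $\kappa(p)=d-2$. We have to show that the last two entries $\tau\leq\tau'$ satisfy $1/\tau+1/\tau'\leq1/2$. If $F_0$ has order at least $4$, then $(2,\ldots,2,4,4)$ is admissible, so $\tau\geq4$. If $F_0$ has order $3$, then the cubic part of $f$ is nonzero on the kernel of the Hessian, so $\tau=3$. By Arnold's classification \cite[Section I.2.4]{GLS}, a germ of order $3$ in two variables is of type $D_k$, $D_\infty$, $E_6$, $E_7$ or $E_8$, or it lies in $(z_1,z_2^2)^3$ in suitable coordinates. Only the last case is possible here. So $(2,\ldots,2,3,6)$ is admissible, and $\tau'\geq6$. $\qquad\Box$

\pg{4.4} The fibres of $\cX_n$ and $\cL_n(V)$ above a point depend only on the analytic germ of $f$. At a special point, we may thus replace $f$ by its normal form $F$ on $\A^d$. For $F$ we choose a tower by hand; compare \cite{BBV}.

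In the simple case, the first step has the weights of (1.6) and $\mu_1=2h$. So
\[
(N_1,\nu_1)=(2h,(d-1)h+2),\qquad\beta_1=\frac{d-1}2+\frac1h.
\]
For $D_\infty$, we take $w_2=0$, all other weights $1$, and $\mu_1=2$. Then $\beta_1=\nu_1/N_1=(d-1)/2$.

In both cases, $C$ is the singular locus of $F=0$, and $g_1=F(z')$ on $B_1=\A^1\times(\A^d\setminus C)$. Hence $g_1$ is a coordinate near each of its zeros. We finish the tower by blowing up the connected components of $g_1=0$ with weight $1$ and $\mu=1$. These steps have $\beta=N=\nu=1$, and their centres are disjoint.

\pg{4.5} \textbf{Theorem.} \textsl{Let $d\geq3$. The part of $\cL_n(V)$ which does not lie above a simple point has a finite partition into locally closed subsets of the form $W\times\A^{\lceil(d+1)n/2\rceil}$. Above a simple point with Coxeter number $h$, the same holds with exponent $\lceil(d+1)n/2-n/h\rceil$.}

\pf On the complement of the special points, take a maximal tower. Lemmas 4.2 and 4.3 give $\beta_i\leq(d-1)/2$ for all $i$, since $d\geq3$. At the special points, take the towers of (4.4). Now apply Theorem 2.5(c). $\qquad\Box$

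\section{The smallest poles and their orders}

\noindent\textbf{(5.1) Theorem.} \textsl{Let $d\geq2$. For a simple point $x$ of $V$, let $h_x$ be its Coxeter number. There are polynomials $Q_x\in K_0[T]$ such that
\[
Z(T)=Z^\circ(T)+\sum_{x\ \mathrm{simple}}\frac{Q_x(T)}{(1-\LL^{d-1}T)(1-\LL^{(d+1)h_x-2}T^{2h_x})}
\]
in $K_0[[T]]$, where $Z^\circ(T)$ lies in the $K_0[T]$-algebra generated by $\Pi_{1,1}$ and the $\Pi_{N,\nu}$ with $\nu/N\leq(d-1)/2$. In particular, $Z(T)$ lies in the $K_0[T]$-algebra generated by the $\Pi_{N,\nu}$ with $\nu/N\leq d/2$.}

\pf We split $Z(T)$ according to the origin of the jets. On the complement of the special points, take a maximal tower. A step as in Lemma 4.2(a) has $(N_i,\nu_i)=(1,1)$, and no later centre meets its divisor $y_i=0$. For all other steps, $\nu_i/N_i\leq(d-1)/2$ follows by induction from (\ref{data}) and Lemma 4.3. So (\ref{tower}) has the form required for $Z^\circ$.

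At a special point, apply (\ref{tower}) to the tower of (4.4) and restrict to the origin. Each term contains $\Pi_{N_1,\nu_1}$ and $\Pi_{1,1}$ at most once, and no other factor. We add the contributions of the points of type $D_\infty$ to $Z^\circ$. The last assertion holds because $h_x\geq2$ and $d\geq2$. $\qquad\Box$

\pg{5.2} \textbf{Proposition.} \textsl{Let $d\geq3$. The poles of $Z(T)$ below $-(d-1)/2$ are exactly the numbers $-(d-1)/2-1/h_x$, with $x$ a simple point of $V$. They have order $1$.}

\pf By Theorem 5.1, we only have to show that these numbers are poles. Let $x$ be simple with Coxeter number $h$, and put $N=2h$ and $\nu=(d-1)h+2$. Let $M_n$ be the class of the fibre of $\cL_n(V)$ above $x$. We claim that
\begin{equation}\label{diff}
\LL M_n-\LL^dM_{n-1}=(\LL-1)\LL^{dn-\nu k}\qquad\mbox{for }n=Nk+1,\ k\geq0.
\end{equation}
Note that $\LL^dM_{n-1}$ is the class of the $n$-jets with origin $x$ and $\ord f\geq n$. Use the tower of (4.4), and sort the jets by the number $b$ in the proof of Lemma 2.4.

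If $b\leq k$, then $m'=n-Nb>0$. So the jets on $B_1$ with $\ord g_1\geq m'$ have their origin on $g_1=0$. There $g_1=s^{-N}F$ can be taken as one of the coordinates in (\ref{coef}), with exponents in $m'+\Z$. Its coefficient of $t^{m'}$ is free, so the class for $\ord g_1\geq m'$ is $\LL$ times the class for $\ord g_1>m'$. These jets contribute $0$ to the left hand side of (\ref{diff}).

The jets with $b>k$ form an affine space of dimension $dn-\nu k$. They satisfy $\ord F\geq Nk+2>n$, because $F$ is weighted homogeneous and has no linear terms. This proves (\ref{diff}).

Let $Z_x$ be the part of $Z$ above $x$. The relation $(1-\LL^dT)\sum M_nT^n=1-Z_x$ shows that the left hand side of (\ref{diff}) is the coefficient of $T^n$ in
\[
G_x=\frac{\LL(1-\LL^{d-1}T)(1-Z_x)}{1-\LL^dT}.
\]
Sum over all simple points with Coxeter number $h$, and take Hodge--Deligne polynomials, so that $\LL$ becomes $uv$. Denominators with different ratios are coprime in $\Q(u,v)[T]$. Suppose that $-\nu/N$ is not a pole of $Z$. Then Theorem 5.1 implies that $(1-(uv)^{d-1}T)\sum Z_x$ is a polynomial. So for large $n$, the $n$th coefficient of $\sum G_x$ is a fixed multiple of $(uv)^{dn}$. This contradicts (\ref{diff}). $\qquad\Box$

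\rmk Equation (\ref{diff}) also shows that the exponent of Theorem 4.5 at a simple point is optimal up to an additive constant.

\pg{5.3} \textbf{Theorem.} \textsl{Let $d\geq2$. If $-\alpha\neq-1$ is a pole of $Z(T)$ of order $k\geq2$, then $\alpha\leq(d-1)/2$ and
\[
\alpha<\frac d2-\frac k6.
\]}

\pf Consider the expression for $Z(T)$ in the proof of Theorem 5.1. One of its terms has at least $k$ factors of ratio $\alpha$. This term comes from the maximal tower, so $\alpha\leq(d-1)/2$. By (\ref{tower}), there are $k$ indices $j$ with $\nu_j/N_j=\alpha$ for which the $y_j$ have a common zero on $B_r$. Let $i$ be the largest of them, and let $p$ be the image of this zero in $B_{i-1}$. Then $p$ lies in the centre of step $i$, and the other $k-1$ functions vanish at $p$. The point $p$ is singular because $\alpha\neq1$.

If $\rho(p)=k-1$, then $\nu_j/N_j=\alpha$ for all $j$ with $c_j>0$. Now (\ref{data}) and Lemma 4.2(b) give
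\[
\alpha=\beta_i\leq\frac{d-k+1}2<\frac d2-\frac k6.
\]

If $\rho(p)\geq k$, then $\kappa(p)\leq d-k$. By Lemma 4.2(b) and (c), every earlier step whose centre contains the image of $p$ has
\[
\beta\leq\frac d3+\frac{d-k}6=\frac d2-\frac k6.
\]
If $y_j(p)=0$, then $\nu_j/N_j$ is a weighted mean of these numbers $\beta$, by induction on (\ref{data}). So it satisfies the same bound. Finally, $\alpha=\nu_i/N_i$ is a weighted mean of such ratios and of $\beta_i$, in which $\beta_i$ has positive weight. Since $\beta_i\leq(d-k)/2<d/2-k/6$, we are done. $\qquad\Box$

\rmk For $d\neq3$, the order at $-(d-1)/2$ is therefore at most $2$. The polynomials $(z_1\cdots z_k)^2+z_{k+1}^2+\cdots+z_d^2$ suggest that the best possible bound for $\alpha\neq1$ is $\alpha\leq(d-k+1)/2$. Theorems 5.1 and 5.3 prove this for $k\leq2$, and for $k=d$ it agrees with the theorem of Nicaise and Xu \cite{NX} on poles of maximal order. We have not been able to prove it in general.

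\section{The relative and local versions}

All piecewise isomorphisms in Section 2, and the decomposition of the strata in (3.2), are over $X$. The argument of (3.1) works for any commutative ring with a chosen element $\LL$. So Theorems 3.2, 5.1 and 5.3 hold, with the same proofs, for the series $\sum[\cX_n/X]T^n$ over the Grothendieck ring $K_0(\mathrm{Var}_X)$ of varieties over $X$. Theorem 4.5 gives divisibility in this ring too.

By restriction, the results hold over the zero set of $f$ and for the local zeta function at any point. The ratios in $(0,(d-1)/2]$ cannot be restricted further: every rational number in $[-(d-1)/2,0)$ is already a pole of some topological zeta function in dimension $d$ \cite{LSV}.

\end{document}
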